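\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem{citethm}{Theorem}
\renewcommand{\thecitethm}{\Alph{citethm}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Positivstellens\"atze over nuclear modules]{Operator-theoretic Positivstellens\"atze\\ over nuclear quadratic modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{real algebraic geometry, nuclear $C^*$-algebras, unbounded representations, moment problems}
\subjclass[2020]{13J30, 46L06, 47L60, 44A60}

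\begin{abstract}
A theorem of Cimpri\v c tests positivity with respect to an archimedean quadratic module in $R\otimes A$, with $R$ commutative, on the fibres over the characters of $R$. We prove a version in which $R$ need not be commutative and neither factor need be bounded. It assumes a property of a quadratic module in $R$ that we call nuclearity. For modules dominated by a sequence of central elements this property is also necessary, already for $A=\CC[t]$. For an archimedean module it says that the associated $C^*$-algebra is nuclear. In a finitely generated commutative algebra it says that the moment problem is uniquely solvable.
\end{abstract}

\maketitle

\section{Introduction}

Our $*$-algebras are unital and complex; real ones are treated in section~\ref{appsec}. A \textit{quadratic module} in a $*$-algebra $B$ is a convex cone $M$ in the hermitian part $B_h$ that contains $1$ and is stable under all maps $m\mapsto b^*mb$. The smallest one is denoted by $\Sigma^2(B)$. We write $a\le_M b$ for $b-a\in M$, and we call $M$ \textit{archimedean} if each $b\in B_h$ satisfies $b\le_M\mu$ for some real $\mu$. The closure $\overline M$ is taken in the finest locally convex topology. It consists of the elements on which all \textit{$M$-positive} functionals, i.e.\ linear $f$ with $f(M)\ge0$, are nonnegative.

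The positivstellens\"atze of Ambrozie--Vasilescu \cite{av} and Scherer--Hol \cite{sh}, and the multivariate operator Fej\'er--Riesz theorem \cite{dr}, are consequences of one local--global principle, due to Cimpri\v c \cite[Theorem 6]{ci}.

\begin{citethm}\label{cimpric}
Suppose that $R$ is commutative and that $M$ is an archimedean quadratic module in $R\otimes A$. For a hermitian $p$ and a $*$-character $\phi$ of $R$, let $p_\phi$ and $M_\phi$ be the images under $\phi\otimes\id_A$. Then $p\in\eps+M$ for some $\eps>0$ iff every $\phi$ admits an $\eps_\phi>0$ with $p_\phi\in\eps_\phi+M_\phi$. Also, $p\in\overline M$ iff $p_\phi\in\overline{M_\phi}$ for every $\phi$.
\end{citethm}

The closest non-archimedean result is Schm\"udgen's fibre theorem \cite{s2}. We quote the version for quadratic modules from \cite[Section 2]{cmn}; see also \cite[Theorem 4.4.1]{ma} and \cite{ne,s3}.

\begin{citethm}\label{fibre}
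Let $M$ be a quadratic module in a commutative real algebra of countable dimension. If $f-a,\,b-f\in\overline M$ with $a,b\in\RR$, then $\overline M=\bigcap_{a\le\lambda\le b}\overline{M+(f-\lambda)}$.
\end{citethm}

For particular algebras and constraints more is known, such as degree bounds \cite{hu} and certificates without $\eps$ \cite{jkm}. Our question concerns the general principle. In both theorems above the base, $R$ or $\RR[f]$, is commutative and bounded. Over which bases is the principle true? Three definitions are needed for the answer.

\medskip
\textit{Nuclear modules.} A \textit{representation} $\pi$ is a unital $*$-homomorphism into the adjointable, possibly unbounded, operators on a nonzero inner product space $D_\pi$. It is \textit{$Q$-positive} if $\pi(q)\ge0$ for all $q\in Q$. It is \textit{reductive} if every closed subrepresentation of its closure is a direct summand, and \textit{irreducible} if its commutant $\pi'$ is trivial; details are in section~\ref{statesec}. We call a quadratic module $Q$ in $R$ \textit{nuclear} if every $Q$-positive representation $\pi$ is reductive and $\pi'$ is an injective von Neumann algebra.

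\medskip
\textit{Fibres.} For a representation $\pi$ of $R$, let $\F_\pi$ be the span of the operators $\xi\eta^*\colon\zeta\mapsto\ip{\zeta}{\eta}\xi$ with $\xi,\eta\in D_\pi$. For $b\in R\otimes A$ put $b_\pi=(\pi\otimes\id_A)(b)$, and let
\[
M_\pi=\Big\{\sum_i c_i^*(m_i)_\pi c_i \;\Big|\; m_i\in M,\ c_i\in\F_\pi\otimes A\Big\}.
\]
An orthogonal projection $e\in\F_\pi$ is identified with $e\otimes1$, so $eb_\pi e$ is a finite matrix over $A$. For a character we recover $p_\phi$ and $M_\phi$.

\medskip
\textit{Coercive sequences.} A sequence $p_1\le_Mp_2\le_M\cdots$ is \textit{coercive} if each hermitian $b$ satisfies $b\le_M\lambda p_n+\mu$ for some $n$ and $\lambda,\mu\ge0$. When $M$ is archimedean, all constant sequences are coercive. As in \cite{sz}, $M$ is \textit{$\sigma$-bounded} if it contains a \textit{dominating sequence} $(u_k)$, meaning that each hermitian $b$ satisfies $b\le_Mu_k$ for some $k$. Archimedean modules are $\sigma$-bounded, and so are all quadratic modules in countably generated algebras.

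\begin{citethm}\label{main}
Let $R$ and $A$ be $*$-algebras, $Q$ a nuclear quadratic module in $R$, and $M$ a quadratic module in $R\otimes A$ that contains $Q\otimes1$. For a coercive sequence $(p_n)$ the following are equivalent:
\begin{enumerate}
\item $p_n\in\eps+M$ for some $n$ and some $\eps>0$.
\item For every irreducible $Q$-positive $\pi$ there are $n$ and $\eps>0$ such that $e(p_n)_\pi e\in\eps e+M_\pi$ for all projections $e\in\F_\pi$.
\item For every $M$-positive representation $\pi\otimes\sigma$ with $\pi$ irreducible there are $n$ and $\eps>0$ such that $(\pi\otimes\sigma)(p_n)\ge\eps$.
\end{enumerate}
If $M$ is $\sigma$-bounded, then for hermitian $p$ the following are equivalent:
\begin{enumerate}
\item[(1')] $p\in\overline M$.
\item[(2')] $ep_\pi e\in\overline{M_\pi}$ for every irreducible $Q$-positive $\pi$ and every projection $e\in\F_\pi$.
\item[(3')] $(\pi\otimes\sigma)(p)\ge0$ for every $M$-positive $\pi\otimes\sigma$ with $\pi$ irreducible.
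\end{enumerate}
\end{citethm}

Our second result is a converse. Call $Q$ \textit{centrally bounded} if each $r\in R_h$ satisfies $r\le_Qz$ for some central $z$. This is automatic if $R$ is commutative, and also if $Q$ is archimedean.

\begin{citethm}\label{converse}
For a $\sigma$-bounded, centrally bounded quadratic module $Q$ in $R$ the following are equivalent:
\begin{enumerate}
\item[(a)] $Q$ is nuclear.
\item[(b)] The conclusions of Theorem \ref{main} hold for all $A$ and all $M\supseteq Q\otimes1$.
\item[(c)] (2') implies (1') for $A=\CC[t]$ and all $M\supseteq Q\otimes1$.
\end{enumerate}
If $Q$ is archimedean, they are also equivalent to:
\begin{enumerate}
\item[(d)] (2) implies (1) for all $A$, all archimedean $M\supseteq Q\otimes1$ and all constant sequences.
\end{enumerate}
\end{citethm}

An archimedean $Q$ is nuclear iff its enveloping $C^*$-algebra is nuclear (Proposition \ref{archnuc}). A quadratic module in a finitely generated commutative algebra is nuclear iff its moment problem is uniquely solvable (Theorem \ref{moment}). So we find exactly how far each of the two assumptions of Theorem \ref{cimpric} can be relaxed. With denominators, no assumption on a commutative base is needed (Corollary \ref{denominators}). An example shows that Theorem \ref{converse} fails without central boundedness, and we have no exact criterion in that generality. We give no degree bounds.

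For archimedean $M$, Theorem \ref{main} is close to the known description of primitive ideals of tensor products with a nuclear factor, see \cite{bl}. The main new points are the unbounded case and the converse (c)$\Rightarrow$(a). The role of determinacy resembles that of simplices in \cite{np}.

\section{Extreme states and product representations}\label{statesec}

An \textit{$M$-positive state} is an $M$-positive functional with value $1$ at $1$. The first lemma adapts the compactness argument of \cite[Section 12.4]{s1} and \cite{sz} to sequences.

\begin{lem}\label{extreme}
Let $M$ be a quadratic module in $B$.
\begin{enumerate}
\item If $(u_k)$ is a dominating sequence, $\delta_k>0$ and $p\in B_h$, then $p_n=p+\sum_{k\le n}\delta_ku_k$ is coercive.
\item If $(p_n)$ is coercive and $p_n\notin\eps+M$ for all $n$ and all $\eps>0$, then some extreme $M$-positive state $\omega$ satisfies $\omega(p_n)\le0$ for all $n$.
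\end{enumerate}
\end{lem}

\begin{proof}
(1) If $p^2+b^2\le_Mu_k$, then completing squares gives $\delta_kb\le_Mp_k+\frac1{4\delta_k}+\frac{\delta_k}4$.

(2) The set $C=\{m-\lambda p_n\mid m\in M,\ \lambda\ge0,\ n\ge1\}$ is a convex cone because $(p_n)$ increases. It has $1$ as an order unit by coercivity, and $-1\notin C$ by assumption. Hence $b\mapsto\inf\{\mu\mid\mu-b\in C\}$ is finite and sublinear. A linear functional below it is a state that is nonnegative on $C$.

The function $\Phi(\omega)=\sup_n\omega(p_n)\in(-\infty,\infty]$ is affine and weak* lower semicontinuous on the $M$-positive states. We have just seen that $\{\Phi\le0\}$ is nonempty. It is closed and, by coercivity, pointwise bounded, hence compact. So the minimizers of $\Phi$ form a nonempty compact face. Take an extreme point of this face.
\end{proof}

We next recall closures and commutants, cf.\ \cite{po,s1}. Let $\pi$ be a representation of $B$ on $D$, and let $H$ be the Hilbert space completion of $D$. For a tuple $\bb=(b_1,\dots,b_k)$ put $\pi(\bb)\xi=(\pi(b_i)\xi)_i\in H^k$. Let $E_\pi(\bb)\in M_k(B(H))$ be the projection onto the norm closure of $\pi(\bb)D$.

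The seminorms $\|\pi(b)\xi\|$ define the \textit{graph topology}. The completion of $D$ in this topology is a subspace $\bar D$ of $H$. It carries the \textit{closure} $\bar\pi$, which has the same positive elements and the same projections $E_\pi(\bb)$ as $\pi$. The families $(\bar\pi(b)\xi)_{b\in B}$ with $\xi\in\bar D$ are exactly the families $(\xi_b)\in H^B$ such that
\begin{equation}\label{family}
(\xi_{b_1},\dots,\xi_{b_k})\in\operatorname{ran}E_\pi(\bb)\quad\text{for every tuple }\bb.
\end{equation}
The \textit{commutant} $\pi'$ is the von Neumann algebra of all operators that commute with the entries of all $E_\pi(\bb)$. We put $\pi''=(\pi')'$. By \eqref{family}, $T\in\pi'$ iff $T$ and $T^*$ preserve $\bar D$ and commute with $\bar\pi(B)$. For a projection $P\in\pi'$, let $\pi_P$ be the restriction of $\bar\pi$ to $P\bar D$. We say that $\pi$ is \textit{reductive} if the graph closure of each invariant subspace $W\subseteq\bar D$ equals $P\bar D$ for such a $P$. This $P$ is then the projection onto the norm closure of $W$.

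Every $b\in B_h$ can be written as $\sum c_{ij}b_i^*b_j$ with a hermitian scalar matrix $c$. Then
\begin{equation}\label{pos}
\pi(b)\ge0\iff E_\pi(\bb)\,c\,E_\pi(\bb)\ge0 .
\end{equation}
Since $E_{\pi_P}(\bb)=E_\pi(\bb)P$, we have $\pi_P(b)\ge0$ iff $P$ annihilates the negative part of $E_\pi(\bb)cE_\pi(\bb)\in M_k(\pi'')$. So, if $\widehat P$ is the central support of $P$,
\begin{equation}\label{support}
\pi_P(b)\ge0\iff\pi_{\widehat P}(b)\ge0 .
\end{equation}

We use two classical theorems \cite{co,ce,el,wa}; see also \cite[Sections 3.8 and 9.3]{bo}.
\begin{enumerate}
\item[(N1)] If $N\subseteq B(H)$ is an injective factor, then $x\otimes y\mapsto xy$ extends to an injective $*$-homomorphism $N'\otimes_{\min}N\to B(H)$.
\item[(N2)] A unital $C^*$-algebra is nuclear, i.e.\ its minimal and maximal tensor products with each unital $C^*$-algebra agree, iff all its representations have injective commutants.
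\end{enumerate}
We also use that type I algebras and direct products of injective algebras are injective.

If $Q$ is archimedean, then $Q$-positive representations are bounded, hence reductive. Their closures are the representations of the $C^*$-algebra $C^*(R,Q)$ obtained from the seminorm $\sup_\pi\|\pi(r)\|$. So (N2) gives:

\begin{prop}\label{archnuc}
An archimedean quadratic module $Q$ in $R$ is nuclear iff $C^*(R,Q)$ is nuclear.
\end{prop}

The proof of Theorem \ref{cimpric} rests on the fact that extreme states are product states. This is false already for $M_2(\CC)\otimes M_2(\CC)$. The next proposition replaces it.

\begin{prop}\label{split}
Let $Q$ be nuclear, $M\supseteq Q\otimes1$ a quadratic module in $R\otimes A$, and $\rho$ the GNS representation of an extreme $M$-positive state. Let $\pi$ and $\sigma$ be the restrictions of $\rho$ to $R$ and $A$, both on $D=D_\rho$. Then $\pi'$ is a factor, and for hermitian $b\in R\otimes A$,
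\[
\rho(b)\ge0\iff(\pi\otimes\sigma)(b)\ge0 .
\]
\end{prop}

\begin{proof}
Take $\br\in R^k$ and $\ba\in A^l$. Put $\br\otimes\ba=(r_i\otimes a_\alpha)_{i,\alpha}$, $E=E_\pi(\br)$ and $F=E_\sigma(\ba)$.

\medskip
\textit{Claim.} $F\in M_l(\pi')$ and $E_\rho(\br\otimes\ba)=[E_{ij}F_{\alpha\beta}]$.
\medskip

Let $\bar D$ be the domain of $\bar\pi$. The subspace $W=\sigma(\ba)D$ of $D^l$ is invariant under the $Q$-positive representation $\theta=\pi^{\oplus l}$. Since $\theta$ is reductive, $F\in\theta'=M_l(\pi')$ and $W$ is graph dense in $F\bar D^l$. Therefore $\rho(\br\otimes\ba)D=\theta(\br)W$ is norm dense in
\[
\bar\theta(\br)F\bar D^l=F^{\oplus k}\,\bar\theta(\br)\bar D^l .
\]
The closure of this space is the range of the product of the commuting projections $F^{\oplus k}$ and $E^{\oplus l}$. This proves the Claim.

Let $\omega$ be the given state and $\Omega$ the cyclic vector. A projection $P\in\rho'$ splits $\omega$ into the $M$-positive vector functionals of $P\Omega$ and $(1-P)\Omega$. By extremality the first is $\lambda\omega$ for a scalar $\lambda$, and by cyclicity $P=\lambda$. Thus $\rho'=\CC$.

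By the Claim, a central projection $P$ of $\pi'$ preserves the range of every $E_\rho(\br\otimes\ba)$. Each tuple in $R\otimes A$ is a scalar matrix times some $\br\otimes\ba$, so $P\in\rho'$. Hence $\pi'$ is a factor, and it is injective by assumption. The embedding (N1) for $N=\pi'$ sends $E_{\pi\otimes\sigma}(\br\otimes\ba)=[E_{ij}\otimes F_{\alpha\beta}]$ to $E_\rho(\br\otimes\ba)$. Now apply \eqref{pos} with a tuple of the form $\br\otimes\ba$.
\end{proof}

To pass from factors to irreducible representations we need an unbounded analogue of Dixmier's theorem \cite{di} that separable prime $C^*$-algebras are primitive.

\begin{prop}\label{irred}
Let $Q$ be nuclear and let $\pi_0$ be a $Q$-positive representation such that $\pi_0'$ is a factor. Suppose that $Q_0=\{r\in R_h\mid\pi_0(r)\ge0\}$ is $\sigma$-bounded. Given $x_1,x_2,\ldots\in R_h\setminus Q_0$, there is an irreducible $Q_0$-positive representation $\pi$ with $\pi(x_n)\not\ge0$ for all $n$.
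\end{prop}

\begin{proof}
By reductivity and \eqref{support}, $x_n$ is not positive in any nonzero subrepresentation of $\bar\pi_0$. Fix a vector state $\psi_0$ of $\pi_0$, and let $Q_n$ be the quadratic module generated by $Q_0$ and $x_n$. The function
\[
h(r)=\inf\{\psi_0(s)\mid s\in Q_0\cap(r+Q_n)\},\qquad r\in R_h,
\]
is nonnegative, finite (take $s=1+r^2$) and sublinear.

\medskip
\textit{Claim.} $h(1)=0$.
\medskip

Otherwise the Hahn--Banach theorem gives a nonzero linear $f\le h$. Since $h=0$ on $-Q_n$ and $h\le\psi_0$ on $Q_0$, the functional $f$ is $Q_n$-positive and $g=\psi_0-f$ is $Q_0$-positive. Let $\theta$ be the direct sum of their GNS representations, omitting the second if $g=0$. Let $P_f\in\theta'$ be the projection onto the first summand. By reductivity, the graph closure of $\theta(R)(\Omega_f,\Omega_g)$ is given by a projection $P\in\theta'$. The vector $(\Omega_f,\Omega_g)$ represents $\psi_0$, so $\theta_P$ is equivalent to a subrepresentation of $\bar\pi_0$. The projection $\widehat{P_f}P$ is nonzero because $\Omega_f\ne0$, and $x_n$ is positive on its range by \eqref{support}. This contradiction proves the Claim.

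Choose $s_n\in Q_0\cap(1+Q_n)$ with $\psi_0(s_n)\le2^{-n-2}$. Choose a dominating sequence $(u_n)$ of $Q_0$ and $\delta_n>0$ with $\delta_n\psi_0(u_n)\le2^{-n-2}$. The sequence
\[
v_n=-\tfrac12+\sum_{k\le n}(s_k+\delta_ku_k)
\]
is coercive for $Q_0$, and $\psi_0(v_n)\le0$. By Lemma \ref{extreme} there is an extreme $Q_0$-positive state $\psi$ with $\psi(v_n)\le0$, and hence $\psi(s_n)\le\frac12$, for all $n$. Its GNS representation $\pi$ is irreducible, as in the previous proof. If $\pi(x_n)\ge0$, then $\psi$ would be $Q_n$-positive, giving $\psi(s_n)\ge1$.
\end{proof}

\section{Theorem \ref{main}}

We first describe the closure of a fibre by representations.

\begin{lem}\label{fibrelem}
Let $\pi$ be a representation of $R$, $M$ a quadratic module in $R\otimes A$, and $p$ hermitian. Then $ep_\pi e\in\overline{M_\pi}$ for all projections $e\in\F_\pi$ iff $(\pi\otimes\sigma)(p)\ge0$ whenever $\pi\otimes\sigma$ is $M$-positive.
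\end{lem}

\begin{proof}
Let $\pi\otimes\sigma$ be $M$-positive and $v\in D_\pi\otimes D_\sigma$. The functional $u\mapsto\ip{(\id\otimes\sigma)(u)v}{v}$ is $M_\pi$-positive, and $ev=v$ for some $e$. This gives one implication.

For the other, let $f$ be an $M_\pi$-positive hermitian functional on $\F_\pi\otimes A$ with $f(ep_\pi e)<0$. Put $D_\pi^*=\{\eta^*\mid\eta\in D_\pi\}$, so that $\F_\pi\otimes A=D_\pi\otimes(D_\pi^*\otimes A)$. The positive semidefinite form $(c,d)\mapsto f(d^*c)$ is the tensor product of the inner product of $D_\pi$ and the form
\[
(\eta^*\otimes a,\ \zeta^*\otimes a')\mapsto f(\zeta\eta^*\otimes a'^*a).
\]
Divide $D_\pi^*\otimes A$ by the null space of this form and let $\sigma$ be left multiplication by $A$. Then $\ip{(\pi\otimes\sigma)(b)c}{c}=f(c^*b_\pi c)$. So $\pi\otimes\sigma$ is $M$-positive, and $c=e$ shows that $(\pi\otimes\sigma)(p)\not\ge0$.
\end{proof}

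\begin{proof}[Proof of Theorem \ref{main}]
The implication (1)$\Rightarrow$(2) is immediate, and (2)$\Rightarrow$(3) follows from Lemma \ref{fibrelem}.

Suppose that (1) fails. Lemma \ref{extreme} gives an extreme $M$-positive state that is nonpositive on all $p_n$. Proposition \ref{split} then gives an $M$-positive representation $\pi_0\otimes\sigma$ such that $\pi_0'$ is a factor and
\[
(\pi_0\otimes\sigma)(p_n-\tfrac1n)\not\ge0\quad\text{for all }n .
\]
We have to replace $\pi_0$ by an irreducible representation.

For hermitian $b=\sum_ir_i\otimes a_i$, let $b^\sigma\subseteq R_h$ be the set of all finite sums
\[
x=\sum_{i,j,k}\ip{\sigma(a_i)\eta_k}{\eta_j}\,c_j^*r_ic_k,\qquad c_k\in R,\ \eta_k\in D_\sigma .
\]
For any representation $\pi$ of $R$ and $v=\sum_k\pi(c_k)\xi\otimes\eta_k$ we have $\ip{(\pi\otimes\sigma)(b)v}{v}=\ip{\pi(x)\xi}{\xi}$. If $\pi$ is reductive, then by Zorn's lemma an orthogonal sum of cyclic subspaces is graph dense in $\bar D_\pi$. So for every $Q$-positive $\pi$,
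\begin{equation}\label{slice}
(\pi\otimes\sigma)(b)\ge0\iff\pi(x)\ge0\text{ for all }x\in b^\sigma .
\end{equation}

Put $Q_0=\{r\in R_h\mid\pi_0(r)\ge0\}$. By \eqref{slice}, $m^\sigma\subseteq Q_0$ for all $m\in M$, and there are elements $x_n\in(p_n-\frac1n)^\sigma\setminus Q_0$. The elements $k(1+p_n^2)$, $k,n\ge1$, form a dominating sequence of $M$. For a vector state $\tau$ of $\sigma$, the map $\id\otimes\tau$ sends $M$ into $Q_0$, so it sends this sequence to a dominating sequence of $Q_0$. Let $\pi$ be given by Proposition \ref{irred}. By \eqref{slice}, $\pi\otimes\sigma$ is $M$-positive and $(\pi\otimes\sigma)(p_n)\not\ge\frac1n$ for all $n$. As $(p_n)$ increases, (3) fails.

Assertion (1') implies (3') because vector functionals of $M$-positive representations are $M$-positive. Lemma \ref{fibrelem} gives (2')$\Leftrightarrow$(3'). Finally, suppose that (3') holds but $\omega(p)<0$ for an $M$-positive state $\omega$. Take a dominating sequence $(u_k)_{k\ge1}$ and $\delta_k>0$ with $\omega(p)+\delta_0+\sum_{k\ge1}\delta_k\omega(u_k)\le0$. The coercive sequence $p+\delta_0+\sum_{k=1}^n\delta_ku_k$ then satisfies (3) but not (1), a contradiction.
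\end{proof}

\begin{ex}
Coercivity cannot be omitted. Let $M$ be generated by $1-x^2$ in $\CC[x]\otimes\CC[y]$, and let $p=x^2+(xy-1)^2$. For each real value of $x$, $p$ is a positive constant plus a square. But $p-\eps\notin M$ for all $\eps>0$, because $p$ has infimum $0$ on the strip $|x|\le1$.
\end{ex}

\section{Theorem \ref{converse}}

Let $Z$ be the set of central hermitian elements of $R$. We use two auxiliary properties of $Q$.
\begin{enumerate}
\item[(i)] If two $Q$-positive functionals agree on $(1+z^2)R$ for some $z\in Z$, then they agree at $1$.
\item[(ii)] For all $z\in Z$ and all $Q$-positive $\pi$, the space $\pi(1+z^2)D_\pi$ is graph dense in $D_\pi$.
\end{enumerate}

\begin{lem}\label{dense}
If $Q$ is $\sigma$-bounded and centrally bounded, then \textup{(i)} implies \textup{(ii)}.
\end{lem}

\begin{proof}
Suppose that a graph continuous functional $\ell$ vanishes on $\pi(1+z^2)D_\pi$ and that $\ell(\xi)=1$. By central boundedness, $|\ell(\zeta)|\le\|\pi(w)\zeta\|$ for some $w\in Z$ and all $\zeta$. Put $g(r)=\operatorname{Re}\ell(\pi(r)\xi)$ for $r\in R_h$. Then $g(1)=1$, $g$ vanishes on $(1+z^2)R_h$, and $g(r)^2\le\psi(r^2)$, where $\psi$ is the vector functional of $\pi(w)\xi$. We will contradict (i) by writing $g$ as a difference of $Q$-positive functionals.

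Let $v\in1+Q$ be central and $0\le_Qx\le_Qv$. The identity
\[
v^2x-vx^2=x(v-x)x+(v-x)x(v-x)
\]
gives the middle step in $x^2\le_Qvx^2\le_Qv^2x\le_Qv^3$. Hence $g(x)^2\le\psi(v^3)$.

Take a central dominating sequence $(u_k)$ and $C>\psi(1)^{1/2}$. Choose $\delta_k>0$ successively so that $v_n=1+\sum_{k\le n}\delta_ku_k$ satisfies $\psi(v_n^3)<C^2$ for all $n$. The function
\[
N(y)=C\inf\{\lambda>0\mid y\le_Q\lambda v_n\text{ for some }n\}
\]
is finite and sublinear, it vanishes on $-Q$, and $g\le N$ on $Q$. We finish with Krein's decomposition argument. The function $h(y)=\inf_{x\in Q}(N(y+x)-g(x))$ is at least $-N(-y)$, and it is sublinear. Pick a linear $\psi_+\le h$. For $x\in Q$ we have $h(-x)\le\min\{0,-g(x)\}$. So $\psi_+$ and $\psi_+-g$ are $Q$-positive.
\end{proof}

\begin{lem}\label{reductive}
Let $Q$ be centrally bounded with property \textup{(ii)}, and let $\pi$ be $Q$-positive. Then $\pi$ is reductive. For $z\in Z$, the closure of $\pi(z)$ is self-adjoint and its spectral projections are central in $\pi'$. If $R$ is commutative, then $Q$ is nuclear and its irreducible positive representations are characters.
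\end{lem}

\begin{proof}
We may assume that $\pi=\bar\pi$. Let $W\subseteq D=D_\pi$ be invariant and graph closed. For $z\in Z$ we have $\|\pi(r)\pi(z\pm i)\xi\|\ge\|\pi(r)\xi\|$, so $\pi(z\pm i)W$ is complete. By (ii) it is dense in $W$, hence equal to $W$. The same holds for $D$. So $\pi(z)$ is essentially self-adjoint, its Cayley transform $V_z$ is a central unitary of $\pi'$, and $V_zW=W$. Strong convergence in $\pi'$ implies pointwise graph convergence on $D$. Hence the spectral projections of $\overline{\pi(z)}$ also preserve $W$.

Let $P$ be the projection onto the norm closure of $W$. Given a tuple $\br$, choose $z\in Z$ with $\sum_i(r_i^*r_i+r_ir_i^*)\le_Qz$. Let $\chi_c$ be the spectral projection of $\overline{\pi(z)}$ for $[-c,c]$. The operators $\pi(r_i)\chi_c$ and $\pi(r_i^*)\chi_c$ extend to bounded operators $T_i$ and $T_i^*$. Both preserve $W$, so they commute with $P$. For $\xi\in D$ choose $\zeta_j\in W$ with $\zeta_j\to P\xi$ in norm. Then
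\[
\pi(r_i)\chi_c\zeta_j\to T_iP\xi=P\chi_c\pi(r_i)\xi .
\]
Letting $c\to\infty$, we see that $(P\pi(r_i)\xi)_i$ is in the norm closure of $\pi(\br)W$. By \eqref{family} for $\pi|_W$, we get $P\xi\in W$ and $\pi(r)P\xi=P\pi(r)\xi$. Thus $P\in\pi'$ and $W=PD$.

Let $R$ be commutative. An operator $T$ that commutes with all $V_z$ commutes with all $\chi_c$ and $T_i$. The last argument, with $T$ and $D$ in place of $P$ and $W$, shows that $T\in\pi'$. So $\pi''$ is the abelian algebra generated by the $V_z$. Hence $\pi'$ is of type I, and it is trivial only if $\dim D=1$.
\end{proof}

The next two lemmas construct the test modules in $R\otimes\CC[t]$. Both use rapidly growing moments, a device going back to Boas \cite{boas}. If $Q$ is $\sigma$-bounded, so is every $M\supseteq Q\otimes1$ in $R\otimes\CC[t]$, because $2r\otimes a\le_Mr^2\otimes1+1\otimes a^2$ for hermitian $r,a$. By Lemma \ref{fibrelem}, (2') and (3') are equivalent for every $Q$.

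\begin{lem}\label{testone}
Assertion \textup{(c)} of Theorem \ref{converse} implies \textup{(i)}.
\end{lem}

\begin{proof}
Put $s=1+z^2$. Suppose that $Q$-positive functionals $\psi_\pm$ agree on $sR$ and that $\psi_+(1)-\psi_-(1)=1$. Let $M$ be generated by $Q\otimes1$ and $s\otimes t$. If $\pi\otimes\sigma$ is $M$-positive, then evaluation at elementary tensors gives $\sigma(t)\ge0$. So $1\otimes t\in\overline M$ by (c).

Put $\psi=\psi_++\psi_-$, and let $\delta(a)$ be the coefficient of $t$ in $a\in\CC[t]$. Define a functional $\tau$ on $\CC[t]$ with $\tau(1)=1$ and $0<\tau(t)<1/\psi(1)$. Choose $\tau(t^2),\tau(t^3),\dots$ successively so large that all the matrices
\[
[(\tau\pm\delta)(t^{j+k})]_{j,k=0}^n,\qquad[\tau(t^{j+k+1})]_{j,k=0}^n
\]
are positive definite. This is possible because the newest moment occurs only in the last diagonal entry. Put
\[
\omega=\psi_+\otimes(\tau-\delta)+\psi_-\otimes(\tau+\delta).
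\]
By the Schur product theorem, $\omega(b^*(q\otimes1)b)\ge0$ for $q\in Q$. On $sR\otimes\CC[t]$ we have $\omega=\psi\otimes\tau$, so $\omega(b^*(s\otimes t)b)\ge0$ for the same reason. Thus $\omega$ is $M$-positive. But $\omega(1\otimes t)=\psi(1)\tau(t)-1<0$, a contradiction.
\end{proof}

\begin{lem}\label{testtwo}
Let $\pi$ be a bounded $Q$-positive representation. If the norm closure $\mathcal C$ of $\pi(R)$ is not nuclear, then \textup{(c)} and \textup{(d)} both fail.
\end{lem}

\begin{proof}
There are a unital $C^*$-algebra $A_0$ and $x\in R\otimes A_0$ with $\|x_\pi\|_{\min}<\|x_\pi\|_{\max}$. Put $p=\|x_\pi\|_{\min}^2-x^*x$. Let $M_0\subseteq(R\otimes A_0)_h$ be the preimage of the positive cone of $\mathcal C\otimes_{\max}A_0$. It is archimedean, and $p+2\eps\notin M_0$ for small $\eps>0$.

Every $M_0$-positive product representation factors through $\mathcal C\otimes_{\min}A_0$. So $p$ satisfies (3') and (2'). For any $\theta$ and $e$, the cone $e(M_0)_\theta e$ is a quadratic module in a matrix algebra over $A_0$, so $e$ is an interior point of it. Hence (2') gives $ep_\theta e+\eps e\in(M_0)_\theta$. Thus $p+2\eps$ satisfies (2), and (d) fails.

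We now transfer this example to $\CC[t]$. Choose a finite-dimensional $*$-invariant subspace $L\ni1$ of $A_0$ with $p\in R\otimes L$. Extend a basis of the dual of $L_h$ to bounded hermitian functionals on $A_0$, and let the state $\varphi$ be the normalized sum of their positive and negative parts. Let $a_0,\dots,a_{n-1}$ be a basis of $L_h\cap\ker\varphi$ and put $a_n=1$. For some $\kappa\ge1$, each coordinate functional of this basis has an extension between $-\kappa\varphi$ and $\kappa\varphi$. Slice maps by positive functionals are positive, so
\begin{equation}\label{top}
\pm\pi(m_i)\le\kappa\pi(m_n)\quad\text{whenever }m=\sum_im_i\otimes a_i\in M_0 .
\end{equation}
Define $J\colon R\otimes L\to R\otimes\CC[t]$ by $J(r\otimes a_i)=r\otimes t^{2i+1}$. Let $M$ be generated by $J(M_0\cap(R\otimes L))$ and all $q\otimes1$ with $q\in R_h$ and $\pi(q)\ge0$.

\medskip
\textit{Claim 1.} $J(p)$ satisfies (3').
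\medskip

Let $\theta\otimes\sigma$ be $M$-positive with $\theta$ irreducible. Then $\theta$ extends to an irreducible representation of $\mathcal C$. Let $v=\sum_k\xi_k\otimes\eta_k$ with orthonormal $\xi_k$. Write $p=\sum_ir_i\otimes a_i$ and $y_{lk}=\sum_i\ip{\theta(r_i)\xi_k}{\xi_l}a_i$. The matrix $[y_{lk}]$ is positive over $A_0$, since $p_\pi\ge0$ in $\mathcal C\otimes_{\min}A_0$. So $m=\sum_{k,l}c_l^*c_k\otimes y_{lk}\in M_0$ for all $c_k\in R$. By von Neumann's density theorem we can let $\theta(c_k)\xi_j$ tend to $\xi_1$ for $j=k$ and to $0$ for $j\ne k$. Then the nonnegative numbers $\ip{(\theta\otimes\sigma)(Jm)v}{v}$ tend to $\ip{(\theta\otimes\sigma)(Jp)v}{v}$.

\medskip
\textit{Claim 2.} $J(p)\notin\overline M$.
\medskip

Choose a representation $\rho$ of $R\otimes A_0$ that factors through $\mathcal C\otimes_{\max}A_0$, and a vector $\Omega$ with $\ip{\rho(p)\Omega}{\Omega}<0$. Abbreviate $\rho(r\otimes1)$ to $\rho(r)$. Put $S_0=1$, $S_{2i+1}=\rho(1\otimes a_i)$ for $i<n$, and $S_{2n+1}=1+\delta$. All other $S_k$ are positive scalars to be chosen. Define
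\[
\omega(r\otimes t^k)=\ip{\rho(r)S_k\Omega}{\Omega},
\]
and fix $\delta\in(0,1)$ so small that $\omega(Jp)<0$.

Let $g$ be a generator of $M$, $b=\sum_kb_k\otimes t^k$ and $\zeta_k=\rho(b_k)\Omega$. Then
\[
\omega(b^*gb)=\sum_{k,l}\ip{G_{k+l}\zeta_k}{\zeta_l}.
\]
If $g=q\otimes1$, then $G_j=\rho(q)S_j$, and we put $T=\rho(q)$, $\nu=0$. If $g=J(m)$, then $G_j=\sum_i\rho(m_i)S_{2i+1+j}$, and we put $T=\rho(m_n)$, $\nu=2n+1$. Let $\gamma_k=\kappa\sum_{l\le k}\|S_l\|$. The $S_k$ commute with $\rho(R)$. Using \eqref{top}, we get in both cases
\[
G_0\ge\delta T,\qquad\pm G_j\le\gamma_{\nu+j}T,\qquad G_{2j}\ge(S_{\nu+2j}-\gamma_{\nu+2j-1})T\quad(j\ge1).
\]
So $\omega(b^*gb)\ge\sum_{k,l}\Gamma_{kl}\|T^{1/2}\zeta_k\|\,\|T^{1/2}\zeta_l\|$, where
\[
\Gamma_{00}=\delta,\qquad\Gamma_{jj}=S_{\nu+2j}-\gamma_{\nu+2j-1}\ \ (j\ge1),\qquad\Gamma_{kl}=-\gamma_{\nu+k+l}\ \ (k\ne l).
\]
For $j\ge1$, $S_{\nu+2j}$ is one of the free scalars. It enters $[\Gamma_{kl}]_{k,l\le j}$ only in the last diagonal entry, and no later $S_k$ enters this matrix. Choosing the free scalars in increasing order of the index, we make all these matrices positive definite, for both values of $\nu$. Then $\omega$ is $M$-positive. This proves Claim 2, so (c) fails.
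\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Theorem \ref{main} gives (a)$\Rightarrow$(b), and (b) contains (c) and (d). For archimedean $Q$, (d) implies (a) by Lemma \ref{testtwo} and (N2).

Assume (c) and let $\pi$ be $Q$-positive. By Lemmas \ref{testone}, \ref{dense} and \ref{reductive}, $\pi$ is reductive. Let $P_0$ be a nonzero central projection of $\pi'$, and $\xi$ a unit vector in its range. Take a central dominating sequence $(u_k)$. Choose spectral projections $P_k$ of $\overline{\pi(u_k)}$, for bounded intervals, such that $\sum_{k\ge1}\|\xi-P_k\xi\|<1$. Then $P=\prod_{k\ge0}P_k$ is a nonzero central projection below $P_0$, and $\pi_P$ is bounded. By Lemma \ref{testtwo} and (N2), $\pi'P=(\pi_P)'$ is injective. A maximal orthogonal family of such projections has sum $1$. So $\pi'$ is a direct product of injective algebras.
\end{proof}

Without central boundedness, (c) does not imply (a).

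\begin{ex}
Let $D=C^\infty(\mathbb T)\subseteq L^2(\mathbb T)$ and $x=-i\,d/d\vartheta$. Let $D_0$ consist of the functions that vanish to infinite order at $1$. Let $\eps_1,\eps_2$ be the standard basis of $\CC^2$. Put $K_n=(\CC^2)^{\otimes n}$ and $O_n=B(K_n)$, with inclusions $\kappa\mapsto\kappa\otimes\eps_1$ and $o\mapsto o\otimes1$. Then $O=\bigcup O_n$ acts on $K=\bigcup K_n$. Put $y=\eps_1\in K$.

Let $R$ be the $*$-algebra of operators on $D\otimes K$ generated by $x\otimes1$ and by all $\xi\zeta^*\otimes o$ with $\xi\in D$, $\zeta\in D_0$, $o\in O$ such that $\xi\in D_0$ or $oK\perp y$. Let $Q$ be its cone of positive operators. The elements $k(1+x^2)^k\otimes1$ form a dominating sequence. The identity representation $\pi$ is irreducible, since the generators with $\xi\in D_0$ already act irreducibly. The subspace $D_0\otimes K+D\otimes y^\perp$ is invariant and norm dense. It is not graph dense, because the graph continuous functional $f\otimes\kappa\mapsto f(1)\ip{\kappa}{y}$ kills it. So $Q$ is not nuclear.

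We show that nevertheless (2') implies (1') for all $A$ and $M\supseteq Q\otimes1$. Let $D_n$ be the space of trigonometric polynomials of degree at most $n$, for $n\ge1$, and let $e_n$ be the projection onto $D_n\otimes K_n$. Choose linear maps $V_n\colon D_n\to D_0$ within $2^{-n}$ of the inclusion in norm. Define $\beta_n\colon B(D_n)\otimes O_n\to R$ by $\beta_n(a\otimes o)=V_naV_n^*\otimes o$. Each $r\in R_h$ is a polynomial in $x\otimes1$ plus a sum of terms $\xi\eta^*\otimes o$. Hence there are $k$ and $\delta_n\to0$ with
\[
\pm(\beta_n(e_nre_n)-r)\le_Q\delta_n(1+x^2)^k\otimes1 .
\]
For hermitian $a$, the relations $\pm d\le_Qw$ imply $\pm2d\otimes a\le_Mw\otimes(1+a^2)$. So $\omega((\beta_n\otimes\id)(e_np_\pi e_n))\to\omega(p)$ for every $M$-positive $\omega$. It therefore suffices to show that $\beta_n\otimes\id$ maps $e_nM_\pi e_n$ into $M$.

Let $m\in M$ and $c=\sum_ic_i\otimes o_i\otimes a_i$ with $c_i\colon D_n\to D$ and $o_i\colon K_n\to K_l$. Take $l\ge n$ so large that $m$ involves only $O_l$. Write $K_{l+1}=K_n\otimes L$ and let $(\lambda_j)$ be an orthonormal basis of $L$. Define $o_{ij}\in O_{l+1}$ by $o_{ij}(\kappa\otimes\lambda)=\ip{\lambda}{\lambda_j}\,o_i\kappa\otimes\eps_2$. Then $o_{ij}K\perp y$, so $d_j=\sum_ic_iV_n^*\otimes o_{ij}\otimes a_i$ belongs to $R\otimes A$. Since $\sum_jo_{ij}^*oo_{i'j}=o_i^*oo_{i'}$ for $o\in O_l$, we get
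\[
(\beta_n\otimes\id)(c^*m_\pi c)=\sum_jd_j^*md_j\in M .
\]
\end{ex}

\section{Theorems \ref{cimpric} and \ref{fibre} and moment problems}\label{appsec}

An archimedean quadratic module in a commutative algebra is nuclear by Proposition \ref{archnuc}, and its irreducible positive representations are characters. So Theorem \ref{cimpric} is the case of Theorem \ref{main} with $Q=\{r\in R_h\mid r\otimes1\in M\}$ and a constant sequence.

For a real $*$-algebra, pass to the quadratic module $M_\CC$ generated by $M$ in the complexification. Real parts of elements of $M_\CC$ lie in $M$, so certificates descend. We have $\pm2is\le_{M_\CC}1+s^*s$ for skew $s$, so coercive sequences, $\sigma$-boundedness and the archimedean property are preserved.

The first corollary extends the Scherer--Hol theorem, which is the case of a polynomial algebra $R$ and $A=M_\nu(\CC)$, and the nichtnegativsemidefinitheitsstellensatz of \cite{ci}. It applies, for instance, to $Q=\Sigma^2(\CC[G])$ for every amenable group $G$.

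\begin{cor}
Let $Q$ be archimedean with $C^*(R,Q)$ nuclear, let $A$ be a simple unital $C^*$-algebra, and let $M\supseteq Q\otimes1$ be a quadratic module in $R\otimes A$. Let $\mathcal K$ be the class of irreducible $Q$-positive representations $\pi$ such that $m_\pi\ge0$ in the minimal tensor product for all $m\in M$. For hermitian $p$:
\begin{enumerate}
\item $p\in\eps+M$ for some $\eps>0$ iff $p_\pi$ is positive and invertible for all $\pi\in\mathcal K$.
\item $\sum_ic_i^*pc_i\in1+M$ for some $c_i\in R\otimes A$ iff $p_\pi\not\le0$ for all $\pi\in\mathcal K$.
\end{enumerate}
\end{cor}

\begin{proof}
The module $M$ is archimedean. Every representation $\sigma$ of $A$ is bounded and faithful, so $(\pi\otimes\sigma)(b)\ge0$ iff $b_\pi\ge0$. Now use (1)$\Leftrightarrow$(3) of Theorem \ref{main}. For the second assertion, apply it to the constant $-1$ and the module generated by $M$ and $-p$.
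\end{proof}

Next comes a fibre theorem for noncommutative algebras. With $R$ generated by $f$, it contains Theorem \ref{fibre}.

\begin{cor}\label{ncfibre}
Let $M$ be a $\sigma$-bounded quadratic module in a $*$-algebra $B$. Let $R$ be a central $*$-subalgebra such that $Q=\overline M\cap R$ is archimedean or, more generally, $\sigma$-bounded and nuclear. Then
\[
\overline M=\bigcap_\phi\overline{M+(B\ker\phi)_h},
\]
where $\phi$ runs through the $Q$-positive characters of $R$.
\end{cor}

\begin{proof}
By Theorem \ref{main} and Lemmas \ref{testone}, \ref{dense} and \ref{reductive}, the irreducible $Q$-positive representations are characters. Let $N\subseteq(R\otimes B)_h$ be the preimage of $\overline M$ under multiplication. It is closed and $\sigma$-bounded, and it contains $Q\otimes1$. Multiplication kills $1\otimes rb-r\otimes b$, so $N_\phi\supseteq M+(B\ker\phi)_h$. If $p$ belongs to the intersection, then $1\otimes p$ satisfies (2'). Hence $1\otimes p\in N$, i.e.\ $p\in\overline M$. The other inclusion is trivial.
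\end{proof}

\begin{ex}
The assumption that $M$ is $\sigma$-bounded cannot be omitted, either here or in Theorem \ref{main}. Let $B=\bigcap_{q<\infty}L^q[0,1]$ be the Arens algebra, $M$ its cone of nonnegative functions, and $R=\CC[x]$. For $a\in[0,1]$ and each $n$ there is a $C$ with $-\log|x-a|-n+C(x-a)^2\in M$. Dividing by $n$, we see that $-1$ is in the closure of every fibre. Integration shows that $-1\notin\overline M$.
\end{ex}

Localization makes every commutative base nuclear. The idea of adjoining denominators to obtain self-adjointness is that of Putinar and Vasilescu \cite{pv}.

\begin{cor}\label{denominators}
Let $R$ be commutative, $A$ any $*$-algebra and $M$ any quadratic module in $R\otimes A$. For a coercive sequence $(p_n)$ the following are equivalent:
\begin{enumerate}
\item $s^2(p_n-\eps)\in M$ for some $s\in1+\Sigma^2(R)$, some $n$ and some $\eps>0$.
\item For every $*$-character $\phi$ of $R$ there are $n$ and $\eps>0$ with $(p_n)_\phi\in\eps+M_\phi$.
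\end{enumerate}
\end{cor}

\begin{proof}
Since $\phi(s)\ge1$, (1) implies (2). For the converse put $S=1+\Sigma^2(R)$; we may assume that $0\notin S$. In $S^{-1}R$, the element $1+z^2$ is invertible for every hermitian $z$. So $\Sigma^2(S^{-1}R)$ has property (ii), and Lemma \ref{reductive} applies to it. The set $N=\{m/s^2\mid m\in M,\ s\in S\}$ is a quadratic module in $S^{-1}R\otimes A$. The sequence $(p_n)$ is coercive for $N$, because $2b/s\le_Nb^2+1$ for hermitian $b\in R\otimes A$. By Theorem \ref{main}, some $p_n-\eps$ lies in $N$. Now clear denominators.
\end{proof}

It remains to say when the denominators can be avoided. Let $R$ be commutative with hermitian generators $x_1,\dots,x_d$. Identify the set $K_Q$ of $Q$-positive characters with a closed subset of $\RR^d$.

\begin{thm}\label{moment}
For a quadratic module $Q$ in such an algebra $R$, the following are equivalent:
\begin{enumerate}
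\item $Q$ is nuclear.
\item For all $A$ and all $\sigma$-bounded $M\supseteq Q\otimes1$, a hermitian $p$ lies in $\overline M$ iff $p_\phi\in\overline{M_\phi}$ for all $\phi\in K_Q$.
\item Every $Q$-positive functional is integration against exactly one positive Borel measure on $K_Q$.
\end{enumerate}
In this case one can take $s=1$ in Corollary \ref{denominators} whenever $M\supseteq Q\otimes1$.
\end{thm}

\begin{proof}
The module $Q$ is $\sigma$-bounded and centrally bounded. Each of (1) and (2) implies (c), and hence (i) and (ii). By Lemma \ref{reductive} and Theorem \ref{main}, (ii) implies (1), (2) and the last assertion. So it suffices to prove (3)$\Rightarrow$(i) and (ii)$\Rightarrow$(3).

Assume (3), and let $\mu_\pm$ represent two $Q$-positive functionals that agree on $(1+z^2)R$. The measures $(1+z^2)\mu_\pm$ represent the same $Q$-positive functional. So they are equal, and $\mu_+=\mu_-$.

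Assume (ii). Let $\psi\ne0$ be $Q$-positive, with GNS representation $\pi$, cyclic vector $\Omega$ and Hilbert space $H$. By Lemma \ref{reductive}, the operators $X_j=\overline{\pi(x_j)}$ are self-adjoint and have a joint spectral measure $\chi$ with values in $\pi'$. Put $\mu(\Delta)=\|\chi(\Delta)\Omega\|^2$. For every real polynomial $f$ and every Borel set $\Delta$,
\[
\int_\Delta f\,d\mu=\ip{\bar\pi(f(x))\chi(\Delta)\Omega}{\chi(\Delta)\Omega}.
\]
So $\mu$ represents $\psi$, and $f\ge0$ on its support whenever $f(x)\in Q$. Hence the support lies in $K_Q$.

If $\nu$ also represents $\psi$, identify $H$ with the closure of $R$ in $L^2(\nu)$. Multiplication by $(x_j\pm i)^{-1}$ agrees with $(X_j\pm i)^{-1}$ on $(x_j\pm i)R$. This subspace is dense in $H$ by (ii), so they agree on $H$. Therefore $\mu$ and $\nu$ give the same integral to every polynomial in the functions $(x_j\pm i)^{-1}$. The Stone--Weierstrass theorem on $(\RR\cup\{\infty\})^d$ gives $\mu=\nu$.
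\end{proof}

\end{document}
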